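\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tempering and Swapping on the high-dimensional Ising model]{Simulated Tempering and Swapping across the phase transition of the high-dimensional Ising model}
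\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60J10. Secondary: 60K35, 82B20}

\begin{abstract}
We study Simulated Tempering and the Swapping Algorithm, with single-spin Metropolis moves, for the nearest-neighbor Ising model on a torus with $N$ sites in a fixed, sufficiently high dimension. At every temperature both chains relax in quasi-polynomial time, up to a superpolynomially small error. The time is polynomial if the ladder of temperatures ends within an inverse polylogarithmic distance beyond the critical point. In particular, Simulated Tempering and simulated annealing, started at infinite temperature, sample the ordered phase in quasi-polynomial time. This establishes, in a weak form and for a short-range model that is not planar, the prediction that a second order phase transition does not obstruct tempering. The main step is a bound for the Metropolis chain within a phase which is uniform through the critical point.
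\end{abstract}

\maketitle

\section{Introduction}

Below the critical temperature of a spin system, a local Markov chain needs a very long time to pass from one phase to another. Simulated Tempering \cite{MP} and the Swapping Algorithm \cite{Geyer} let the temperature vary, so that the passage can be made where the system is disordered. To profit from this, they must carry configurations through the phase transition. The basic question about these algorithms is when they can do so quickly.

Madras and Zheng \cite{MZ} proved that they can for the Curie--Weiss model. Bhatnagar and Randall \cite{BR} proved that they cannot for the mean-field three-state Potts model, and attributed the difference to the order of the transition. Ebbers, Kn\"opfel, L\"owe and Vermet \cite{EKLV} tested this explanation on the mean-field Blume--Emery--Griffiths model, which has transitions of both kinds. They found rapid mixing at the second order transition and torpid mixing at the first order one. For general criteria and further mean-field results see \cite{WSH,He,Rudzis}. In disordered models the order of the transition is not decisive \cite{EL}.

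A mean-field model reduces to a free energy function of finitely many variables. On a lattice one needs a substitute, namely a bound on the relaxation within a phase that holds at all temperatures of the ladder simultaneously. For the Ising model there are results on either side of the critical point $\beta_c$. For $\beta\le\beta_c$, polynomial bounds were proved by Lubetzky and Sly \cite{LS} in dimension two, and by Bauerschmidt and Dagallier \cite{BD} in dimensions $d\ge5$. For fixed $\beta>\beta_c$, Gheissari and Sinclair \cite{GS} proved quasi-polynomial mixing within a phase in every dimension. For polynomial bounds in the plane see Ganguly and Gheissari \cite{GG}. The papers \cite{BD} and \cite{GS} are the closest to ours, but together they do not yield a result on tempering. The constants in \cite{GS} are not controlled as $\beta\downarrow\beta_c$, and the ladder has to visit $\beta_c+\eps$ for all orders of magnitude of $\eps$ between $N^{-1/2}$ and $1$.

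The purpose of this paper is to close this gap in high dimensions. We show that at every temperature the only slow observable of the Metropolis chain is the sign of the largest Fortuin--Kasteleyn (FK) cluster. Bounds for both algorithms follow. They take the form of weak Poincar\'e inequalities \cite{RW}, whose use for annealing was developed in \cite{HMRW}.

The proof rests on a mismatch of two scales. At $\beta_c+\eps$ the large FK clusters have density at least of order $\sqrt\eps$. We prove that deleting an evenly spread set of density only slightly larger than $\eps$ makes the model subcritical. Gaussian domination shows that large clusters are evenly spread. Hence, once enough of them are revealed, the rest of the system is a \emph{high temperature} Ising model on a random graph. There the theorem of \cite{BD} applies, and the Metropolis chain can flip any cluster. These flips suffice to imitate the single-bond FK dynamics, which is rapidly mixing by a theorem of Guo and Jerrum \cite{GJ}. The picture is suggested by the FK model on the complete graph \cite{BGJ}.

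Section 2 recalls the two algorithms and Section 3 states the results. Section 4 treats the neighborhood of the critical point, and Section 5 treats lower temperatures. The appendices contain the known results that we use and some estimates on the susceptibility.

\section{The two algorithms}

Let $V$ be a set of $N$ sites, $\Omega=\{-1,1\}^V$, and $\pi_\beta(\sigma)=e^{\beta H(\sigma)}/Z(\beta)$. For $A\subset V$, let $\sigma^A$ be $\sigma$ with the spins in $A$ reversed. The Metropolis chain $T_\beta$ stays put with probability $\frac12$. Otherwise it picks $x\in V$ uniformly and moves to $\sigma^x$ with probability $\min(1,\pi_\beta(\sigma^x)/\pi_\beta(\sigma))$. Given a target $\beta>0$, we use the ladder
\[
M=\lceil4\beta N\rceil,\qquad \beta_i=i\beta/M,\qquad \pi_i=\pi_{\beta_i}\qquad(0\le i\le M).
\]

\subsection{Simulated Tempering}
The states are pairs $(\sigma,i)$ with weights $\pi_i(\sigma)/(M+1)$. The kernel $P$ updates $\sigma$ by $T_{\beta_i}$. The kernel $Q$ proposes each neighboring level with probability $1/(2M+2)$ and accepts by the Metropolis rule.

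\subsection{Swapping}
The state space is $\Omega^{M+1}$ with the measure $\pi_0\otimes\dots\otimes\pi_M$. With probability $\frac12$ the kernel $P$ picks a level $i$ uniformly and updates it by $T_{\beta_i}$. The kernel $Q$ proposes each exchange of two neighboring configurations with probability $1/(2M)$ and accepts by the Metropolis rule.

\medskip
In both cases the algorithm is $\cK=QPQ$, as in \cite{EKLV}. All these kernels are reversible and positive semidefinite. We write $\cE_\cK(f)=\langle f,(I-\cK)f\rangle$ for the Dirichlet form with respect to the invariant measure.

\section{Results}

Let $V=(\Z/L\Z)^d$ with $L$ even, so that $N=L^d$. Let $D(x,y)=1/(2d)$ if $x,y$ are neighbors and $D(x,y)=0$ otherwise. The Ising model is given by
\[
H(\sigma)=\frac12\sum_{x,y}D(x,y)\sigma_x\sigma_y .
\]
We denote by $\beta_c$ the critical point on $\Z^d$ in this normalization. Our bounds have the form
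\begin{equation}\label{WP}
\Var(f)\le T\,\cE_\cK(f)+e^{-c\log^2N}\|f\|_\infty^2\qquad\text{for all }f .
\end{equation}
Without the last term, this would say that the spectral gap is at least $1/T$. With it, the inequality still bounds the conductance of every set whose mass is not superpolynomially small. For fixed $\beta>\beta_c$ the Metropolis chain itself requires $T\ge e^{cL^{d-1}}$, because of the bottleneck at zero magnetization \cite{Pisztora,Bodineau}.

There is an absolute constant $d_0$ such that the following holds for every $d\ge d_0$ and all sufficiently large even $L$.

\begin{theorem}\label{near}
There are $C,c>0$, depending only on $d$, such that for
\[
0<\beta\le\beta_c+(\log N)^{-201}
\]
both Simulated Tempering and the Swapping Algorithm satisfy \eqref{WP} with $T=N^C$.
\end{theorem}

This range extends far beyond the critical window, whose expected width is $N^{-1/2}$.

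\begin{theorem}\label{all}
For every $\bar\beta$ there are $C,c>0$, depending only on $d$ and $\bar\beta$, such that for $0<\beta\le\bar\beta$ both algorithms satisfy \eqref{WP} with $T=\exp((\log N)^C)$.
\end{theorem}

The theorems are proved in Sections 4 and 5. They give convergence from infinite temperature.

\begin{corollary}\label{cor}
In the setting of either theorem, let $\Delta(t)=\sqrt{T/t}+e^{-c\log^2N}$, with $C$ and $c$ suitably adjusted.
\begin{enumerate}
\item If either algorithm starts from a law with density at most $W$, its total variation distance from equilibrium after $t$ steps is at most $W\Delta(t)$. For Simulated Tempering started at level $0$ from independent uniform spins, $W=M+1$.
\item Start from independent uniform spins and make $t$ steps of each of $T_{\beta_1},\dots,T_{\beta_M}$ in turn. The result is within total variation distance $M\Delta(t)$ of $\pi_\beta$.
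\end{enumerate}
\end{corollary}

\begin{remark}
The results fall short of rapid mixing in the sense of \cite{MZ,EKLV} in two respects. For fixed $\beta>\beta_c$ the time is quasi-polynomial. Also, we do not treat arbitrary initial states, such as those containing a flat interface; for Swapping this excludes a start from uniform spins at all levels. We have not tried to optimize $d_0$ or any exponent, and the method does not reach $d=3$.
\end{remark}

From now on $C,c$ denote positive constants that depend only on $d$ and $\bar\beta$ and may change from line to line. An event is \emph{negligible} if its probability is at most $e^{-c\log^2N}$. We write $|x-y|$ for the $\ell^\infty$ distance on $V$ and $B(x,r)$ for the closed balls.

\section{Proof of Theorem \ref{near}}

For $U\subset V$, let $G_{U,\beta}(x,y)$ be the two-point function of the Ising model with couplings $\beta D$ on the graph induced by $U$. Put
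\[
\chi_U(\beta)=\max_{x\in U}\sum_{y\in U}G_{U,\beta}(x,y).
\]
We omit $U$ when $U=V$. The function $\chi$ increases continuously from $1$ to $N$. Define $\beta_*$ and $\eps$ by
\[
\chi(\beta_*)=10^{-3}\sqrt N,\qquad \eps=\beta-\beta_* ,
\]
and let $\eps_1=(\log N)^{-200}$. By Lemma \ref{susc}(c), Theorem \ref{near} only involves temperatures with $\eps\le\eps_1$.

\subsection{Reduction to flips of clusters}

Let $\phi_\beta$ be the FK measure on edge sets $\omega$. Its weights are $v^{|\omega|}2^{k(\omega)}$, where $v=e^{\beta/d}-1$ and $k(\omega)$ is the number of clusters. Giving the clusters independent uniform signs produces $\sigma\sim\pi_\beta$. We use the standard monotonicity and Markov properties of $\phi_\beta$ freely; see \cite{Grimmett}.

Let $\Cmax$ be the largest cluster, with ties broken by the smallest vertex in a fixed order, and let $S$ be its sign. Define
\[
\cD_\beta(f)=\sum_x\E\big(f(\sigma)-f(\sigma^x)\big)^2,\qquad
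\cF_\beta(f)=\E\sum_{\cC\ne\Cmax}\big(f(\sigma)-f(\sigma^{\cC})\big)^2 .
\]
The form $\cD_\beta$ is at most $4Ne^{2\beta}$ times the Dirichlet form of $T_\beta$. Our aim will be the inequality
\begin{equation}\label{flip}
\cF_\beta(f)\le T\,\cD_\beta(f)+e^{-c\log^2N}\|f\|_\infty^2\qquad\text{for all }f .
\end{equation}

\begin{proposition}\label{reduction}
If \eqref{flip} holds with some $T\ge1$ at all temperatures of the ladder, then \eqref{WP} and Corollary \ref{cor} hold with $N^CT$ in place of $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: one temperature.} We claim that
\begin{equation}\label{phase}
\E\big(f-\E[f\mid S]\big)^2\le N^C\cF_\beta(f).
\end{equation}
Condition on $S=+1$; the other case is the same. This does not change the law of $\omega$. Let $F(\omega)$ and $Y(\omega)$ be the mean and variance of $f$ given $\omega$. The Efron--Stein inequality for the signs of the other clusters gives $\E Y\le\cF_\beta(f)$.

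Let $\omega'=\omega\cup\{e\}$. If $\omega$ and $\omega'$ have the same clusters, then $F(\omega)=F(\omega')$. Otherwise $e$ joins two clusters of $\omega$. Let $\lambda$ be the law of the spins when these two clusters and $\Cmax(\omega)$ are positive and all others have independent uniform signs. The largest cluster of $\omega'$ is either the merged cluster or $\Cmax(\omega)$. Hence, for both $\omega$ and $\omega'$, the law $\lambda$ arises by conditioning the spins on an event of probability at least $\frac14$. Comparing both means with $\E_\lambda f$ gives
\[
(F(\omega)-F(\omega'))^2\le8Y(\omega)+8Y(\omega').
\]
Theorem \ref{GJ} now yields $\Var(F)\le N^C\E Y$, which proves \eqref{phase}.

\emph{Step 2: the signs.} Attach to each configuration its sign $S$. Call $(i,S)$ the \emph{label} of a tempering state, and $(S_0,\dots,S_M)$ the label of a swapping state. Under the extended invariant measure $\hat\pi$ the label is uniform. Let $g$ be the conditional mean of $f$ given the label. By \eqref{flip} and \eqref{phase},
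\[
\Theta:=\E(f-g)^2\le N^CT\,\cE_P(f)+e^{-c\log^2N}\|f\|_\infty^2 .
\]
For Swapping this uses the Efron--Stein inequality over the levels, which are independent given the label.

The joint law of $(\omega,\sigma)$ is proportional to $v^{|\omega|}$ on compatible pairs. With $p=v/(1+v)$ we have $(\log v)'=1/(dp)$ and $\E|\omega|\le pdN$. So this law is $N$-Lipschitz in $\beta$ in total variation, and neighboring levels are at distance at most $\frac14$. Let $\tau$ be the move between levels $i$ and $i+1$, acting on extended states. By spin-flip symmetry, the measure $\min(\hat\pi,\hat\pi\circ\tau)$ gives every label at least half of its $\hat\pi$-mass. Integrating $(g-g\circ\tau)^2$ against this measure, we obtain
\[
\E(g-g\circ\tau)^2\le12\,\Theta+CM\cE_Q(f).
\]

At level $0$ there are no open edges, and $S$ is the spin of a fixed vertex. So the mean square change of $g$ under reversal of the sign at level $0$ is at most $N^C\cE_P(f)$. A change of a single sign or of the level is a product of $O(M)$ moves of these two kinds, each preserving the uniform law on labels. Using Efron--Stein once more in the case of Swapping, we get $\Var(g)\le N^C(\Theta+\cE_P(f)+\cE_Q(f))$. Therefore
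\[
\Var(f)\le N^CT\big(\cE_P(f)+\cE_Q(f)\big)+e^{-c\log^2N}\|f\|_\infty^2 .
\]
Apply this to $Qf$ and put $a=\|f\|_2^2-\|Qf\|_2^2$. We have $\Var(f)=\Var(Qf)+a$, $\cE_Q(Qf)\le a$ and $\cE_\cK(f)=a+\cE_P(Qf)$. This proves \eqref{WP}.

\emph{Step 3: the corollary.} If $u\le W$ is a density, then $\|\cK^tu\|_\infty\le W$, and $\cE_\cK(\cK^tu)\le W^2/t$ by the spectral theorem. So \eqref{WP} gives (1). If $f$ is even, $\E[f\mid S]$ is constant. Hence \eqref{flip} and \eqref{phase} show that $T_{\beta_i}$ satisfies \eqref{WP} on even functions. The density $\pi_{i-1}/\pi_i$ is even and at most $2$, and $T_{\beta_i}$ preserves evenness. The same argument shows that $\pi_{i-1}T_{\beta_i}^t$ is within $\Delta(t)$ of $\pi_i$. Summing over $i$ gives (2).
\end{proof}

\subsection{Dilution by an evenly spread set}\label{secdil}

Let $\theta_0=\theta_0(d)$ be small and $N^{-0.4}\le\theta\le\theta_0$. Define $\alpha'<\alpha<\beta_*$ by
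\[
\chi(\alpha)=K:=\theta^{-1.02},\qquad \chi(\alpha')=K':=\theta^{-0.01}.
\]
We use the translation invariant, symmetric probability kernels
\[
\bar G=G_\alpha/K,\qquad q_1=G_{\alpha'}D/K',\qquad q=q_1^{400}.
\]
The function $q\one_A$ will serve as the local density of a set $A$.

\begin{lemma}\label{dilution}
Let $0\le\eps\le\theta^{1.03}$ and $A,\Lambda\subset V$. Suppose that, for some $\rho\ge\theta$,
\[
q\one_A\le1.2\rho\ \text{ on }V,\qquad \bar Gq\one_A\ge0.7\rho\ \text{ on }\Lambda .
\]
Then $\chi_{\Lambda\setminus A}(\beta)\le50K$.
\end{lemma}

\begin{proof}
Let $0\le J\le\alpha D$ be any couplings. Lemma \ref{simon}, applied with $J'=\min(J,\alpha'D)$, gives $G^J\le G_{\alpha'}+\lambda q_1G^J$ with $\lambda=(\alpha-\alpha')K'$. By Lemma \ref{susc}(a), $\lambda^{400}\le1.001$. Iterating, we find that for $0\le u\le1$,
\begin{equation}\label{smooth}
G^Ju\le CK'+1.001\,qG^Ju .
\end{equation}
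Write $G=G_\alpha$. Since $K'=\theta^{0.01}K\theta$, inequality \eqref{smooth} gives $G\one_A\le1.25K\rho$.

We now weaken the couplings at $A$ slightly. Put
\[
w=\frac{0.16}{\alpha K\rho}\,\one_A\le1,\qquad W(u,v)=\alpha D(u,v)\frac{w(u)+w(v)}2,\qquad a=W\one=\frac\alpha2(w+Dw).
\]
Then
\begin{equation}\label{pot}
\alpha Gw\le0.2\ \text{ and }\ Ga\le0.2\ \text{ on }V,\qquad qGa\ge0.056\ \text{ on }\Lambda .
\end{equation}
For $0\le t\le1$, let $G^t\le G$ be the two-point function for the couplings $\alpha D-tW$, and let $\psi^t=G^t\one$. By \eqref{lebint}, $G^t\ge G-GWG$. Together with \eqref{pot} this gives
\[
\psi^t\ge0.8K,\qquad G^ta\ge0.8\,Ga .
\]
By the lower bound in \eqref{deriv},
\[
-\frac{d}{dt}\psi^t(x)\ge(G^tW\psi^t)(x)-K\sum_zG(x,z)\,(GWG)(z,z).
\]
The first term is at least $0.64K\,Ga(x)$. For the second, note that $(GWG)(z,z)=\alpha(hw)(z)$, where $h(z,u)=G(z,u)\,(DG)(u,z)$. The kernel $h$ is translation invariant, and its total mass is $b(\alpha)\le2\cdot10^{-6}$ by Lemma \ref{susc}(a). So the sum over $z$ equals $\alpha(hGw)(x)\le10^{-6}$. Thus
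\[
\psi^1\le K\,(1-0.64\,Ga+10^{-6}).
\]
By \eqref{pot}, $q\psi^1\le0.965K$ on $\Lambda$, and then $\psi^1\le0.97K$ on $\Lambda$ by \eqref{smooth}.

The couplings within $\Lambda\setminus A$ were not changed, so $\chi_{\Lambda\setminus A}(\alpha)\le0.97K$. Finally, $\beta-\alpha=\eps+(\beta_*-\alpha)\le1.01/K$ by Lemma \ref{susc}(a). Now \eqref{rows} gives $1/\chi_{\Lambda\setminus A}(\beta)\ge(1.03-1.01)/K$.
\end{proof}

We next check that large clusters are evenly spread. Let $\Gamma$ be the inverse of $I-D$ on functions with sum zero. Put $g_x=q(x,\cdot)-1/N$ and $g(A)=\sum_{y\in A}g(y)$, so that
\[
q\one_A(x)=|A|/N+g_x(A).
\]
By \eqref{IR}, the Fourier transform of $q_1$ at $k\ne0$ is at most $C/(K'|k|^2)$ in absolute value. For $d>1602$ it follows that
\begin{equation}\label{var}
\langle g_x,\Gamma g_x\rangle\le C(K')^{-800}\,\frac1N\sum_{k\ne0}|k|^{-1602}\le C\theta^8 .
\end{equation}

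\begin{lemma}\label{unions}
Let $N^{-0.4}\le\theta\le(\log N)^{-2}$ and $0\le\eps\le\theta^{1.03}$. Outside a negligible event, every union $A$ of at most $\theta^{-4}$ clusters with $|A|\ge\theta N$ satisfies $\chi_{V\setminus A}(\beta)\le50\,\theta^{-1.02}$.
\end{lemma}

\begin{proof}
Let $Y_x=\sum_\cC g_x(\cC)^2=\E[\langle g_x,\sigma\rangle^2\mid\omega]$. By \eqref{GD}, \eqref{square}, \eqref{var} and Jensen's inequality, $\E\exp(c\,\theta^{-8}Y_x)\le\sqrt2$. So outside a negligible event, $Y_x\le\theta^7$ for all $x$. The Cauchy--Schwarz inequality then gives $|g_x(A)|\le\theta^{3/2}\le\theta/5$. Apply Lemma \ref{dilution} with $\rho=|A|/N$ and $\Lambda=V$.
\end{proof}

To select such unions we use \emph{marking at rate $h$}. Each vertex is marked with probability $1-e^{-h}$, independently of everything else. Let $A$ be the union of the clusters that contain a mark, and $U=V\setminus A$. The probability $e^{-h|U|}$ that $U$ is unmarked does not depend on its edges. Hence, \emph{given $A$ and the spins on $A$, the edges and spins in $U$ follow the FK--Ising model on the graph induced by $U$}.

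\subsection{Existence of large clusters}

Let $X=\sum_\cC|\cC|^2=\E[(\sum_x\sigma_x)^2\mid\omega]$, and let $X_U$ be the same quantity for the model on $U$. The variable $X$ is increasing in $\omega$. The Lebowitz inequality gives $\E X_U^2\le3(\E X_U)^2$. So by the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
X_U\ge\tfrac12\E X_U\quad\text{with probability at least }\tfrac1{12}.
\end{equation}
We need lower bounds on $X$ that fail only on negligible events.

\begin{lemma}\label{critical}
If $\eps\ge0$, the event $X\le N^{1.33}/400$ is negligible.
\end{lemma}

\begin{proof}
By monotonicity we may lower $\beta$ to the value where $\chi=N^{0.33}$. Let $m=N/(8\chi)$ and $\ell=\sqrt{N\chi}/2$. If $|V\setminus U|\le m$, then \eqref{lebint}, applied to the deletion of all edges touching $V\setminus U$, gives
\[
\E X_U\ge N\chi-2\beta\chi^2m-m\ge N\chi/2 .
\]
So $X_U\ge\ell^2$ with probability at least $\frac1{12}$. In that case $\sum_{\cC\subset U}|\cC|\min(|\cC|,\ell)\ge\ell^2$.

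Reveal the clusters of $t=\lceil24N/\chi^2\rceil$ independent uniform vertices, and let $W_i$ be the union of the first $i$ of them. Put $Y_i=\min(|W_i\setminus W_{i-1}|,\ell)$. As long as $|W_{i-1}|\le m$, the conditional mean of $Y_i$ is at least $\ell^2/(12N)=\chi/48$. The conditional mean of $e^{-Y_i/\ell}$ is then at most $e^{-\chi/(96\ell)}$. Hence $|W_t|\le m$ has probability at most
\[
\exp\Big(\frac m\ell-\frac{t\chi}{96\ell}\Big)\le e^{-m/\ell}=\exp(-N^{0.005}/4).
\]
On the other hand, if $X\le N\chi/400$, then $\E[|W_t|\mid\omega]\le tX/N\le m/2$. In that case $|W_t|\le m$ with conditional probability at least $\frac12$.
\end{proof}

The next proof uses the Hamming distance argument of Grimmett and Piza \cite{GP}.

\begin{lemma}\label{mass}
Let $N^{-0.36}\le\eps\le\frac12$. Call a cluster \emph{big} if it has at least $\eps^{3/2}N/\log^3N$ vertices. Outside a negligible event, the big clusters contain at least $c\sqrt\eps\,N$ vertices.
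\end{lemma}

\begin{proof}
Let $s=\lceil\eps^{-1}\log^2N\rceil$, and let $\Sigma_j$ be the total size of the $j$ largest clusters. This is an increasing function of $\omega$. We have $X\le\Sigma_s^2+N^2/s$. By Lemma \ref{susc}(b) and \eqref{PZ}, there is thus $c_1>0$ such that
\[
\phi_t(\Sigma_s\ge c_1\sqrt\eps\,N)\ge\tfrac1{12}\qquad\text{for all }t\in[\beta-\eps/2,\beta].
\]
Let $E$ be the decreasing event $\{\Sigma_{2s}<c_1\sqrt\eps\,N\}$. By the FKG inequality, we can couple $\omega\sim\phi_t$ and $\omega'\sim\phi_t(\cdot\mid E)$ so that $\omega'\subset\omega$. Deleting $s$ edges splits $s$ clusters into at most $2s$. So $|\omega\setminus\omega'|>s$ whenever $\Sigma_s(\omega)\ge c_1\sqrt\eps\,N$. Since $(\log v)'\ge1/t\ge\frac12$,
\[
\frac d{dt}\log\phi_t(E)=-(\log v)'\,\E|\omega\setminus\omega'|\le-\frac s{24}.
\]
Therefore $\phi_\beta(E)\le e^{-\eps s/48}$, which is negligible. Clusters that are not big contribute at most $4\sqrt\eps\,N/\log N$ to $\Sigma_{2s}$.
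\end{proof}

This mass could still be shared among too many clusters. The dilution lemma excludes that.

\begin{lemma}\label{super}
If $N^{-0.36}\le\eps\le\eps_1$, the event $X<\eps^{1.9}N^2$ is negligible.
\end{lemma}

\begin{proof}
Note that $\log N\le\eps^{-0.005}$, and put $\theta=\eps^{0.51}$. Suppose that $\omega$ satisfies the conclusions of Lemmas \ref{unions} and \ref{mass}, and that $X<\eps^{1.9}N^2$. For some power of two $a\ge\eps^{1.52}N$, the clusters with sizes in $[a,2a)$ contain at least $c\eps^{0.505}N\ge20\theta N$ vertices. As $a\le\eps^{0.95}N$, there are at least $\eps^{-0.4}$ such clusters.

Mark at rate $1/a$. Each of these clusters is marked independently, with a probability between $1-e^{-1}$ and $1-e^{-2}$. The expected number of marks is at most $\eps^{-1.52}$. So with probability at least $\frac12$, at least a tenth of these clusters are marked, at least a tenth are unmarked, and there are at most $\theta^{-4}$ marks. Then $|A|\ge\theta N$, and
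\begin{equation}\label{conflict}
\chi_U(\beta)\le50\,\theta^{-1.02},\qquad X_U\ge a\theta N\ge\eps^{2.03}N^2 .
\end{equation}
These two inequalities imply $X_U/(4N\chi_U(\beta))\ge\eps^{2.56}N/200\ge N^{0.07}$.

Now fix $a$ and condition on $A$ instead of on $\omega$. By \eqref{newman}, \eqref{square} and Jensen's inequality, the conditional mean of $\exp(X_U/(4N\chi_U(\beta)))$ is at most $\sqrt2$. So \eqref{conflict} is negligible for each of the $O(\log N)$ values of $a$.
\end{proof}

\subsection{Flipping a cluster}

We now prove \eqref{flip} with $T=N^C$ for $\eps\le\eps_1$. By Proposition \ref{reduction} this gives Theorem \ref{near}.

Consider the model on a set $U$. Reversing the cluster of a given vertex preserves the law of the spins. Therefore
\begin{equation}\label{triv}
\E\sum_{\cC\subset U}\big(f(\sigma)-f(\sigma^\cC)\big)^2\le4N\Var(f).
\end{equation}
If $\eps\le0$, take $U=V$. Since $\int_0^\beta\chi\le\log N$ by Lemma \ref{susc}(a), Theorem \ref{BD} gives \eqref{flip}.

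Let $0<\eps\le\eps_1$. Put $\theta=N^{-0.34}$ if $\eps\le N^{-0.36}$, and $\theta=\eps^{0.96}$ otherwise. In both cases Lemma \ref{unions} applies. Call $\omega$ \emph{regular} if it satisfies the conclusion of that lemma and $\sqrt X\ge16\theta N$. By Lemmas \ref{critical} and \ref{super}, irregular configurations are negligible. Call $U$ \emph{subcritical} if $\chi_U(\beta)\le50K$.

Fix a regular $\omega$ and a cluster $\cC\ne\Cmax$. Let $h$ be a power of two with $\frac12\le h\sqrt X\le1$, and mark at rate $h$. We claim that
\begin{equation}\label{select}
\text{with probability at least $10^{-3}$, the set $U$ is subcritical and contains $\cC$.}
\end{equation}
The cluster $\cC$ is unmarked with probability at least $e^{-1}$; condition on this. The other clusters contribute at least $X/2$ to $X$. So $|A|$ has mean at least $hX/4\ge\sqrt X/8$, and its variance is at most $X$. By the Paley--Zygmund inequality, $|A|\ge\sqrt X/16\ge\theta N$ with probability at least $1/260$. The expected number of marks is at most $hN\le1/\theta$, so there are more than $\theta^{-4}$ with probability at most $\theta^3$. Regularity now gives \eqref{select}.

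Summing over the $O(\log N)$ possible values of $h$, we obtain
\[
\cF_\beta(f)\le10^3\sum_h\E_h\Big[\one_{\{U\text{ subcritical}\}}\sum_{\cC\subset U}\big(f(\sigma)-f(\sigma^\cC)\big)^2\Big]+e^{-c\log^2N}\|f\|_\infty^2 .
\]
If $U$ is subcritical, then with $\alpha$ as in Section \ref{secdil},
\[
\int_0^\beta\chi_U(t)\,dt\le\int_0^\alpha\chi(t)\,dt+50K(\beta-\alpha)\le\log N+51 .
\]
Condition on $A$ and its spins, and apply \eqref{triv} and Theorem \ref{BD} on $U$. The conditional mean of the bracket is at most $N^C$ times that of $\sum_{x\in U}(f(\sigma)-f(\sigma^x))^2$. After averaging, this is at most $N^C\cD_\beta(f)$. \qed

\section{Proof of Theorem \ref{all}}

\subsection{The idea}
For $\eps>\eps_1$ the torus may contain holes that the big clusters avoid, and inside a hole the model need not be subcritical. We show that the holes are too sparse to support a long cluster.

\begin{proposition}\label{small}
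Let $\eps\ge\eps_1$ and $\beta\le\bar\beta$. Outside a negligible event, every cluster other than $\Cmax$ has diameter at most $r=(\log N)^C$.
\end{proposition}

This implies Theorem \ref{all}. Indeed, reversing the spins of a set $F$ one at a time shows that
\[
\E\big(f(\sigma)-f(\sigma^F)\big)^2\le|F|e^{2\beta|F|}\cD_\beta(f).
\]
Summing over all $x$ and all $F\subset B(x,r)$ gives \eqref{flip} with $T=Ne^{Cr^d}$. The temperatures with $\eps\le\eps_1$ were treated in Section 4, so Proposition \ref{reduction} applies.

We prove Proposition \ref{small} separately below and above a small constant $\eps_0=\eps_0(d)$.

\subsection{The case $\eps_1\le\eps\le\eps_0$}

Use the notation of Section \ref{secdil} with $\theta=\eps^{0.51}$, and let $R=\lceil\theta^{-3}\rceil$. By Lemma \ref{decay}, the kernels $\bar G$ and $q_1$ decay exponentially on the scale $K\le R^{0.34}$. So for small $\eps_0$, any product of at most $800$ of them satisfies
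\begin{equation}\label{tails}
\text{its entry at $(x,y)$ is at most $e^{-\sqrt{|x-y|}}$ whenever $|x-y|\ge R/2$.}
\end{equation}
In particular its mass at distances $R$ and more is at most $\theta^2$.

There are at most $n_0=(\log N)^{303}$ big clusters. Call $A$ \emph{admissible} if it is a union of big clusters and $|A|\ge\theta N$. Outside the negligible event of Lemma \ref{mass}, each $\cC\ne\Cmax$ is disjoint from an admissible set. Indeed, the big clusters other than $\cC$ contain at least half of all vertices in big clusters.

\medskip
\emph{Good sites.} Call $y$ \emph{good for $A$} if $|g_x(A)|\le\theta/5$ for all $x\in B(y,4R)$. Suppose that this holds and that $\rho=|A|/N\ge\theta$. Let $A'=A\cap B(y,3R)$ and $\Lambda=B(y,2R)$. Then $q\one_{A'}\le1.2\rho$ on $B(y,4R)$, and $q\one_{A'}\le\theta^2$ elsewhere. On $\Lambda$ we have
\[
\bar Gq\one_{A'}\ge0.8\rho(1-\theta^2)-\theta^2\ge0.7\rho .
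\]
Lemma \ref{dilution} gives $\chi_{\Lambda\setminus A}(\beta)\le50K$.

Call $y$ \emph{crossed} if an open path in $\Lambda\setminus A$ joins $B(y,R)$ to a vertex at distance $2R$ from $y$. Consider the FK measure on $V\setminus A$, conditioned on any configuration of the edges not contained in $\Lambda$. By comparison with wired boundary conditions and Lemma \ref{decay}, a good site is crossed with probability at most
\begin{equation}\label{cross}
CR^d\,2^{-R/(201K)}\le\theta .
\end{equation}

\medskip
\emph{Sparse sets along a path.} We use the embedded binary trees of Sznitman and R\'ath; see \cite{Rath}. Let $R_j=100^jR$ and $\cT_0(x)=\{\{x\}\}$. For $j\ge1$, fix $R_{j-1}$-nets of at most $C$ points on the spheres of radii $R_j$ and $2R_j$ around $x$. Let $\cT_j(x)$ consist of all unions $F_1\cup F_2$ with $F_i\in\cT_{j-1}(y_i)$, where $y_1$ belongs to the first net and $y_2$ to the second. Put $m=2^j$. Induction on $j$ shows the following.
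\begin{itemize}
\item The family $\cT_j(x)$ has at most $C^m$ members. Each consists of $m$ points of $B(x,3R_j)$.
\item The two halves $F_1,F_2$ are at distance at least $94R_{j-1}$.
\item If an open path in $V\setminus A$ joins $B(x,R_j)$ to distance $2R_j$ from $x$, then all points of some $F\in\cT_j(x)$ are crossed.
\end{itemize}
Choose $j$ with $(\log N)^{310}\le m<2(\log N)^{310}$. Then $R_j\le(\log N)^C$. It remains to show that the following two events are negligible, where $A$ ranges over admissible sets and $F$ over $\bigcup_x\cT_j(x)$.

\medskip
\emph{First event: for some $A$ and $F$, at least half of the points of $F$ are good and crossed.} For a fixed set $A$, admissibility depends only on the edges touching $A$. Given that $A$ is admissible, the remaining edges follow the FK measure on $V\setminus A$. The expected number of admissible sets is at most $2^{n_0}$. The balls $B(y,2R)$, $y\in F$, are disjoint. So by \eqref{cross}, the event has probability at most
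\[
2^{n_0}\,N\,C^m\,2^m\,\theta^{m/2}\le e^{-m}
\]
if $\eps_0$ is small.

\medskip
\emph{Second event: for some $A$ and $F$, at least half of the points of $F$ are not good.} Then there are $F'\subset F$, points $x_y\in B(y,4R)$ and signs such that
\[
g=\sum_{y\in F'}\pm g_{x_y}\qquad\text{satisfies}\qquad g(A)\ge t:=\theta m/10 .
\]
There are at most $N(CR^d)^m$ such functions $g$. The Green function of the torus obeys the standard bound $|\Gamma(x,x')|\le C(1+|x-x'|)^{2-d}$. With \eqref{tails} it gives
\[
|\langle g_x,\Gamma g_{x'}\rangle|=|(q^2\Gamma)(x,x')|\le C|x-x'|^{2-d}\qquad\text{for }|x-x'|\ge R .
\]
By \eqref{var} and the separation of the halves,
\[
\langle g,\Gamma g\rangle\le Cm\Big(\theta^8+\sum_{i\ge0}2^iR_i^{2-d}\Big)\le Cm\theta^8 .
\]
Suppose that $g(A)\ge t$ for some admissible $A$. Given $\omega$, with probability at least $2^{-n_0-1}$ all clusters in $A$ are positive and the other clusters contribute a nonnegative amount to $\langle g,\sigma\rangle$. Then $\langle g,\sigma\rangle\ge t$, which by \eqref{GD} has probability at most $\exp(-cm\theta^{-6})$. So the second event has probability at most
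\[
N(CR^d)^m\,2^{n_0+1}\exp(-cm\theta^{-6})\le e^{-m}
\]
if $\eps_0$ is small.

\subsection{The case $\eps\ge\eps_0$}

By Lemma \ref{susc}(c), $\beta$ now lies in the compact interval $[\beta_c+\eps_0/2,\bar\beta]$. Here the proposition is a standard consequence of Theorem \ref{PB}.

For a fixed box, the probability in that theorem is continuous in $\beta$. So finitely many box sizes $R$ serve for the whole interval. Center the boxes on a grid in $V$ with spacings between $R/100$ and $R/50$. By \cite{LSS}, the boxes that have the property of Theorem \ref{PB} dominate a site percolation with density as close to one as we wish. By the Peierls argument, outside a negligible event these boxes have a connected component whose complement has only components of diameter at most $\log^2N$. The crossing clusters of the boxes in this component form a single cluster with at least $cN$ vertices. Every other cluster has diameter at most $C\log^2N$. This completes the proofs of Proposition \ref{small} and Theorem \ref{all}. \qed

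\appendix

\section{General preparations}

For symmetric couplings $J\ge0$ on a finite set, let $G^J$ be the two-point function of the measure proportional to $\exp(\frac12\sum_{u,v}J(u,v)\sigma_u\sigma_v)$. Inequalities between matrices are entrywise. By Griffiths' inequality, $G^J$ is increasing in $J$. With $G=G^J$, let
\[
U_4(x,y,u,v)=\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle-G(x,u)G(y,v)-G(x,v)G(y,u),
\]
where the semicolon denotes a covariance.

\begin{theorem}[Lebowitz \cite{Lebowitz}, Aizenman \cite{Aizenman}, Aizenman and Graham \cite{AG}]
We have $U_4\le0$, and
\begin{align}
|U_4(x,y,u,v)|&\le2\sum_zG(x,z)G(y,z)G(u,z)G(v,z),\notag\\
|U_4(x,y,u,v)|&\le\sum_{z,w}G(u,z)G(v,z)J(z,w)\langle\sigma_x\sigma_y;\sigma_z\sigma_w\rangle\label{AG}\\
&\qquad+G(x,y)\big(G(x,u)G(x,v)+G(y,u)G(y,v)\big).\notag
\end{align}
\end{theorem}

By the first two bounds, the derivative of $G$ in a symmetric direction $W\ge0$ satisfies
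\begin{equation}\label{deriv}
0\ge\partial_WG(x,y)-(GWG)(x,y)\ge-\sum_zG(x,z)G(z,y)\,(GWG)(z,z).
\end{equation}
Integrating the upper bound gives, for $0\le J'\le J$ and for $\alpha\le\beta$,
\begin{gather}
G^{J'}\ge G^J-G^J(J-J')G^J,\label{lebint}\\
1/\chi_U(\beta)\ge1/\chi_U(\alpha)-(\beta-\alpha).\label{rows}
\end{gather}

\begin{theorem}[Fr\"ohlich, Simon and Spencer \cite{FSS}; Newman \cite{Newman}]
On the even torus, for every $g$ with sum zero and every frequency $k\ne0$,
\begin{gather}
\E e^{\langle g,\sigma\rangle}\le\exp\big(\langle g,\Gamma g\rangle/(2\beta)\big),\label{GD}\\
0\le\hat G_\beta(k)\le\frac1{\beta(1-\hat D(k))}.\label{IR}
\end{gather}
For the model on any set $U$ and every real $\lambda$,
\begin{equation}\label{newman}
\E\exp\Big(\lambda\sum_{x\in U}\sigma_x\Big)\le\exp\big(\lambda^2|U|\chi_U(\beta)/2\big).
\end{equation}
\end{theorem}

Averaging over a Gaussian $\lambda$ shows that, for any random variable $Y$,
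\begin{equation}\label{square}
\E e^{\lambda Y}\le e^{\lambda^2s/2}\ \text{ for all }\lambda\qquad\Longrightarrow\qquad\E e^{Y^2/(4s)}\le\sqrt2 .
\end{equation}

The next result is the Poincar\'e form of the log-Sobolev inequality of \cite{BD}, which rests on a correlation inequality of Ding, Song and Sun \cite{DSS}.

\begin{theorem}[Bauerschmidt and Dagallier \cite{BD}]\label{BD}
There is an absolute constant $C_0$ such that the Ising model on any $U\subset V$ satisfies
\[
\Var(f)\le C_0(1+\beta)\exp\Big(C_0\int_0^\beta\chi_U(t)\,dt\Big)\sum_{x\in U}\E\big(f(\sigma)-f(\sigma^x)\big)^2 .
\]
\end{theorem}

\begin{theorem}[Guo and Jerrum \cite{GJ}]\label{GJ}
On a graph with $n$ vertices and $m$ edges, the lazy single-bond Metropolis chain for the FK--Ising measure has relaxation time $O(n^4m^2)$, uniformly in the temperature. In particular, on the torus,
\[
\Var_{\phi_\beta}(F)\le N^C\sum_\omega\sum_{e\notin\omega}\min\big(\phi_\beta(\omega),\phi_\beta(\omega\cup\{e\})\big)\big(F(\omega\cup\{e\})-F(\omega)\big)^2 .
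\]
\end{theorem}

\begin{theorem}[Pisztora \cite{Pisztora}, Bodineau \cite{Bodineau}]\label{PB}
Let $d\ge3$ and $\beta>\beta_c$. Consider the event that $B(0,R)$ contains a cluster which touches all its faces and contains every open path in $B(0,R)$ of diameter at least $R/10$. Its probability under the FK measure on $B(0,2R)$ tends to one as $R\to\infty$, uniformly in the boundary condition.
\end{theorem}

We also need a version of the Simon--Lieb inequality \cite{Simon,Lieb}. We include the usual backbone proof (compare \cite{Aizenman}).

\begin{lemma}\label{simon}
If $0\le J'\le J$, then $G^J\le G^{J'}+G^{J'}(J-J')G^J$.
\end{lemma}

\begin{proof}
Replace each edge by an old edge with coupling $J'$ and a new edge with coupling $J-J'$. Let $E'\subset E$ be the sets of old edges and of all edges. Give each edge the hyperbolic tangent of its coupling as weight, and let $Z(F)$ be the total weight of the even subgraphs of $F$. Griffiths' inequality gives
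\begin{equation}\label{ratio}
Z(E\setminus F)/Z(E)\le Z(E'\setminus F)/Z(E')\qquad\text{for }F\subset E'.
\end{equation}

For $x\ne y$, the quantity $Z(E)G^J(x,y)$ is the weight of the subgraphs whose odd vertices are $x$ and $y$. Explore such a subgraph from $x$. At each vertex examine the unexamined edges in a fixed order, old ones first, and follow the first that is present. Stop on reaching $y$ or on using a new edge. Let $F$ be the set of old edges examined.

If the walk reaches $y$ along old edges, the unexamined edges contribute $Z(E\setminus F)$. By \eqref{ratio}, these walks contribute at most $G^{J'}(x,y)$ to $G^J(x,y)$. If the walk ends with a new edge from $u$ to $v$, then this edge and the unexamined ones contribute at most $(J-J')(u,v)\,Z(E\setminus F)\,G^J(v,y)$. The preceding part is a walk in $E'$ that gets stuck at $u$. By \eqref{ratio}, these parts sum to at most $G^{J'}(x,u)$.
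\end{proof}

\begin{lemma}\label{decay}
Let $\beta\le2$, and let $r_0\ge4\chi_U(\beta)$ be an integer. Then $G_{U,\beta}(x,z)\le2^{-\lfloor|x-z|/r_0\rfloor}$. If a set of vertices at distance at least $R$ from $x$ is wired together, then $x$ is connected to it with FK probability at most $2^{-\lfloor R/r_0\rfloor}$.
\end{lemma}

\begin{proof}
For each $x$ there is $r<r_0$ with $\sum_{|u-x|=r}G_{U,\beta}(x,u)\le\frac14$. Apply Lemma \ref{simon}, with $J'$ obtained by deleting the edges that leave $B(x,r)$. If $|x-z|\ge r_0$, this gives
\[
G_{U,\beta}(x,z)\le\tfrac12\max_{|v-x|\le r_0}G_{U,\beta}(v,z).
\]
Iteration proves the first claim. For the second, contract the wired set to one vertex $z$ and argue in the same way.
\end{proof}

\section{Analysis of the susceptibility}

Let $b(\beta)=(G_\beta DG_\beta)(0,0)$. The following are torus versions of the mean-field bounds of \cite{Aizenman,AG}.

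\begin{lemma}\label{susc}
Let $d\ge d_0$, let $L$ be large, and put $b_0=2\cdot10^{-6}$.
\begin{itemize}
\item[(a)] We have $0.99\le\beta_*\le1.01$. For $\beta\le\beta_*$ we have $b(\beta)\le b_0$, $\beta\ge1-1/\chi(\beta)$, and
\[
(\beta_*-\beta)\chi(\beta)\le\frac1{1-b_0},\qquad\int_0^\beta\chi(t)\,dt\le\log N .
\]
\item[(b)] For $0\le t\le\frac12$ we have $\chi(\beta_*+t)\ge ctN$.
\item[(c)] We have $\beta_*\ge\beta_c-L^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{rows}, $1/\chi(\beta)\ge1-\beta$, so $\beta_*\ge0.99$. For $\beta\ge0.99$, \eqref{IR} gives
\[
b(\beta)\le\frac{\chi(\beta)^2}N+\frac2N\sum_{k\ne0}\frac{|\hat D(k)|}{(1-\hat D(k))^2}.
\]
As $L\to\infty$, the last term converges to a random walk integral that tends to zero as $d\to\infty$ (see \cite[Chapter 5]{HH}). So we may assume
\begin{equation}\label{bubble}
b(\beta)\le\chi(\beta)^2/N+10^{-6}\qquad\text{for }\beta\ge0.99 .
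\end{equation}
Thus $b\le b(\beta_*)\le b_0$ on $[0,\beta_*]$, and \eqref{deriv} gives $\chi'\ge(1-b_0)\chi^2$ there. Integrating $-(1/\chi)'\ge1-b_0$ and $(\log\chi)'\ge\chi/2$ gives the remaining claims.

(b) Multiply \eqref{AG} by $\frac12D(u,v)$ and sum over $u,v,y$. This gives $\chi'\ge\chi^2-\beta b\chi'-b\chi$. While $10^{-3}\sqrt N\le\chi\le N/8$ and $\beta\le2$, inequality \eqref{bubble} yields $b\chi\le\chi^2/2$ and $1+\beta b\le C\chi^2/N$. So $\chi'\ge cN$ in this range.

(c) On $\Z^d$ with $d\ge5$, the susceptibility satisfies $\chi_\infty(\beta)\le C/(\beta_c-\beta)$ \cite{Aizenman}. At $\beta=\beta_c-L^{-1/2}$ there is thus a radius $r\le C\sqrt L$ such that the two-point function of $\Z^d$ sums to at most $1/(2\beta)$ over the sphere of radius $r$. Apply Lemma \ref{simon} on the torus, deleting the edges that leave $B(0,r)$. This gives $\chi\le\chi_\infty+\chi/2$. Hence $\chi(\beta)\le C\sqrt L<\chi(\beta_*)$.
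\end{proof}

\begin{thebibliography}{99}

\bibitem{Aizenman} M. Aizenman. Geometric analysis of $\phi^4$ fields and Ising models. Parts I and II. \emph{Comm. Math. Phys.} 86, 1982.

\bibitem{AG} M. Aizenman and R. Graham. On the renormalized coupling constant and the susceptibility in $\phi^4_4$ field theory and the Ising model in four dimensions. \emph{Nuclear Phys. B} 225, 1983.

\bibitem{BD} R. Bauerschmidt and B. Dagallier. Log-Sobolev inequality for near critical Ising models. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem{BR} N. Bhatnagar and D. Randall. Torpid mixing of simulated tempering on the Potts model. In \emph{Proc. SODA}, 2004.

\bibitem{Bodineau} T. Bodineau. Slab percolation for the Ising model. \emph{Probab. Theory Related Fields} 132, 2005.

\bibitem{BGJ} B. Bollob\'as, G. Grimmett and S. Janson. The random-cluster model on the complete graph. \emph{Probab. Theory Related Fields} 104, 1996.

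\bibitem{DSS} J. Ding, J. Song and R. Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186, 2023.

\bibitem{EKLV} M. Ebbers, H. Kn\"opfel, M. L\"owe and F. Vermet. Mixing times for the Swapping Algorithm on the Blume--Emery--Griffiths model. \emph{Random Structures Algorithms} 45, 2014.

\bibitem{EL} M. Ebbers and M. L\"owe. Torpid mixing of the swapping chain on some simple spin glass models. \emph{Markov Process. Related Fields} 15, 2009.

\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Comm. Math. Phys.} 50, 1976.

\bibitem{GG} S. Ganguly and R. Gheissari. Polynomial mixing for 2D Ising with plus boundary conditions. arXiv:2611.31180, 2026.

\bibitem{Geyer} C. J. Geyer. Markov chain Monte Carlo maximum likelihood. In \emph{Proc. 23rd Symposium on the Interface}, 1991.

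\bibitem{GS} R. Gheissari and A. Sinclair. Low-temperature Ising dynamics with random initializations. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{Grimmett} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GP} G. Grimmett and M. Piza. Decay of correlations in random-cluster models. \emph{Comm. Math. Phys.} 189, 1997.

\bibitem{He} Y. He, T. Jiang, Z. Lei, S. Wang and C. Zhang. Understanding simulated annealing: from weak Poincar\'e inequalities to a discrete optimal transport framework. arXiv:2605.05877, 2026.

\bibitem{HH} M. Heydenreich and R. van der Hofstad. \emph{Progress in High-Dimensional Percolation and Random Graphs}. Springer, 2017.

\bibitem{HMRW} B. Huang, S. Mohanty, A. Rajaraman and D. X. Wu. Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. In \emph{Proc. STOC}, 2025.

\bibitem{Lebowitz} J. L. Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.} 35, 1974.

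\bibitem{Lieb} E. H. Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.} 77, 1980.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25, 1997.

\bibitem{LS} E. Lubetzky and A. Sly. Critical Ising on the square lattice mixes in polynomial time. \emph{Comm. Math. Phys.} 313, 2012.

\bibitem{MZ} N. Madras and Z. Zheng. On the swapping algorithm. \emph{Random Structures Algorithms} 22, 2003.

\bibitem{MP} E. Marinari and G. Parisi. Simulated tempering: a new Monte Carlo scheme. \emph{Europhys. Lett.} 19, 1992.

\bibitem{Newman} C. M. Newman. Inequalities for Ising models and field theories which obey the Lee--Yang theorem. \emph{Comm. Math. Phys.} 41, 1975.

\bibitem{Pisztora} A. Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields} 104, 1996.

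\bibitem{Rath} B. R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{RW} M. R\"ockner and F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185, 2001.

\bibitem{Rudzis} P. Rudzis. Spectral gap bounds for parallel tempering derived from the partition function. arXiv:2612.04551, 2026.

\bibitem{Simon} B. Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77, 1980.

\bibitem{WSH} D. B. Woodard, S. C. Schmidler and M. Huber. Conditions for rapid mixing of parallel and simulated tempering on multimodal distributions. \emph{Ann. Appl. Probab.} 19, 2009.

\end{thebibliography}
\end{document}
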